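\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mf}{\mathfrak}
\newcommand{\lto}{\longrightarrow}
\newcommand{\hLO}{\widehat{L\Omega}{}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\mot}{\mathrm{mot}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hmf}{hmf}
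\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\title{Hodge classes and matrix factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the image of the Chern character for matrix factorisations of an isolated hypersurface singularity in terms of periods of vanishing cycles and the motive of the exceptional divisor. We deduce the Hodge conjecture for matrix factorisations for every rational isolated singularity in six variables. In any number of variables we prove a variational Hodge theorem, including algebraisation, for semi-quasi-homogeneous potentials.
\end{abstract}

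\maketitle

\section{Introduction}

A \emph{matrix factorisation} of a power series $W \in R = \C\{x_1,\ldots,x_n\}$, called the potential, is a free $\mathbb{Z}/2$-graded $R$-module $X$ of finite rank carrying an odd endomorphism whose square is multiplication by $W$. Eisenbud \cite{Eis} showed that the homotopy category $\hmf(W)$ of these objects is the stable category of maximal Cohen--Macaulay modules over $R/W$. Suppose that $W$ has an isolated critical point. Then $X$ has a Chern character, which enters the Hirzebruch--Riemann--Roch formula of Polishchuk and Vaintrob \cite{PV}, and whose behaviour under pushforward and convolution was worked out by Dyckerhoff and Murfet \cite{DM}. Those results compute the Chern character of a given factorisation. This paper is about the converse question: which classes are Chern characters?

We use the topological form of the Chern character \cite{BvS,Br}. Let $n = 2p+2$ with $p \ge 1$, and let $L$ be the link of the singularity. The module attached to $X$ restricts to a vector bundle on $L$, and we write $\ch(X) \in H^{2p}(L,\Q)$ for the degree $2p$ part of its Chern character. Let $\Alg(W)$ be the $\Q$-span of these classes. Equivalently, $\Alg(W)$ is spanned by the classes of the links of the $(p+1)$-dimensional subvarieties of the germ $\{W = 0\}$.
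\vspace{0.2cm}

\textbf{Periods.} A class $\gamma \in H^{2p}(L,\Q)$ corresponds to a monodromy invariant vanishing cycle $\delta(t)$ in the Milnor fibres $\{W = t\}$. We call $\gamma$ a \emph{Hodge class} if
\begin{equation}\label{eq:intro_periods}
\int_{\delta(t)} \frac{\omega}{dW} = O(t^{p}) \qquad \text{for every holomorphic $n$-form $\omega$},
\end{equation}
and we write $\Hdg(W)$ for the space of Hodge classes. Every Chern character is a Hodge class, and by the \emph{Hodge conjecture for matrix factorisations} we mean the statement that
\[
\Alg(W) = \Hdg(W).
\]
For homogeneous $W$, Griffiths' theory of residues \cite{Gri} turns this into the Hodge conjecture for the projective hypersurface defined by $W$. In general (\ref{eq:intro_periods}) involves the whole Brieskorn lattice, and it is strictly stronger than the condition that $\gamma$ be of type $(p,p)$ for the mixed Hodge structure of the link; see Section \ref{section:quartic}.
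\vspace{0.2cm}

\textbf{The homogeneous case and beyond.} Following Katzarkov, Kontsevich and Pantev \cite{KKP}, one can also formulate a Hodge conjecture for $\hmf(W)$ using cyclic homology. Brown and Walker \cite{BW} proved that for homogeneous $W$ it too is equivalent to the Hodge conjecture for the projective hypersurface; see \cite{FK,Sho} for more recent work on the Chern character. In particular it holds for forms of degree at most five in six variables, by the theorem of Conte and Murre \cite{CM}. We work with periods throughout and make no use of the cyclic formulation.

Beyond four variables, where the question concerns divisor class groups and the exponential sequence applies, two new difficulties appear when $W$ is not quasi-homogeneous. The first is that a cycle on the exceptional divisor $E$ of a resolution can no longer be extended to a neighbourhood by taking a cone. Extending it is a problem of the same kind as Grothendieck's variational Hodge conjecture. For that conjecture the infinitesimal part is understood in many cases, by Bloch, Esnault and Kerz \cite{BEK} and Morrow \cite{Mor}, but algebraisation is open. The second difficulty is that $E$ is singular, and Bloch \cite[Appendix A]{Jan} showed that a Hodge class on a normal crossing variety need not be a Chern class even when the Hodge conjecture holds for all its strata.
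\vspace{0.2cm}

\textbf{Results.} We remove the first difficulty for every isolated singularity, and the second in two cases. Say that $\gamma$ is \emph{motivic} if it lies in the image of the natural map $H^{2p}_M(E,\Q(p)) \to H^{2p}(L,\Q)$ from Voevodsky's motivic cohomology of the reduced exceptional divisor.

\begin{theoremn}
Let $W$ have an isolated critical point, in $n = 2p+2 \ge 4$ variables.
\begin{itemize}
\item[(i)] A class in $H^{2p}(L,\Q)$ has a positive multiple which is the Chern character of a matrix factorisation if and only if it is both a Hodge class and motivic.
\item[(ii)] If $W$ is semi-quasi-homogeneous with principal part $W_0$, then
\[
\Alg(W) = \Alg(W_0) \cap \Hdg(W).
\]
In particular, the Hodge conjecture for $W_0$ implies the Hodge conjecture for $W$.
\item[(iii)] If $n = 6$ and the singularity $\{W=0\}$ is rational, then $\Alg(W) = \Hdg(W)$.
\end{itemize}
\end{theoremn}

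Part (ii) is a variational Hodge theorem: a Chern character survives a deformation of positive weight exactly when it remains a Hodge class. The factorisation realising it is a convergent one, not merely a formal system of $K$-theory classes.

Part (iii) is unconditional, and assumes nothing about weights or Newton polyhedra. Rationality means that the minimal exponent of $W$ is greater than one \cite{Sai}. For homogeneous $W$ this says that the degree is at most five, so (iii) contains the theorem of Conte and Murre for hypersurfaces. Immediately beyond this range lie the cones over sextic fourfolds, where the statement is an open case of the classical Hodge conjecture. We do not prove the Hodge conjecture for matrix factorisations in general, and we prove no new case of the classical conjecture.
\vspace{0.2cm}

\textbf{Defects.} A defect between Landau--Ginzburg models with potentials $W(\mathbf{x})$ and $V(\mathbf{y})$ is a factorisation of $V - W$, and by \cite{DM} its Chern character determines how the associated integral functor acts on Chern characters. Part (iii) is an existence theorem for defects. If $W$ and $V$ define surface singularities whose log canonical thresholds add up to more than one, then the period condition is the only obstruction, up to a multiple, to the existence of a defect with a given Chern character (Corollary \ref{cor:defects}).

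\section{Fundamentals}\label{section:fundamentals}

By finite determinacy we may assume that $W$ is a polynomial. We set $n = 2p+2$ and $d = 2p+1$ with $p \ge 1$. By Elkik's approximation theorem \cite{Elk} it makes no difference whether $\hmf(W)$ is formed with algebraic, convergent or formal power series.

Let $Z$ be an irreducible affine open neighbourhood of the origin in $\{W = 0\}$ containing no other singular point, so that $\dim Z = d$. For a small open Milnor ball $B$ we put $U = (Z \cap B) \setminus \{0\}$. This retracts onto the link $L$, which is a $(2p-1)$-connected closed manifold of dimension $2d-1$ \cite{Mil}.

\begin{definition}
A \emph{good resolution} is a projective resolution $\pi: Y \to Z$, an isomorphism away from the origin, such that the reduced fibre $E = \pi^{-1}(0)$ is a simple normal crossing divisor and there is an effective divisor $A$ supported on $E$ with $-A$ relatively ample.
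\end{definition}

We fix a good resolution and put $N = \pi^{-1}(Z \cap B)$. This complex manifold retracts onto $E$, so restriction from $N$ to $U$ defines a map $H^*(E,\Q) \to H^*(L,\Q)$.

\begin{definition}
For $X \in \hmf(W)$ the cokernel of $X^1 \to X^0$ is locally free on $U$, if $B$ is small enough. We let $\ch(X) \in H^{2p}(L,\Q)$ be the degree $2p$ part of its Chern character.
\end{definition}

This class is additive and $\ch(X[1]) = -\ch(X)$. Hence every element of the span $\Alg(W)$ has a positive multiple of the form $\ch(X)$.

\begin{remark}\label{remark:cycles}
If $C$ is a subvariety of codimension $p$ in the germ $(Z,0)$ then $\ch_p(\cO_C|_U) = [C]$. A high even syzygy of $\cO_C$ is maximal Cohen--Macaulay and has the same $\ch_p$, so $[C] \in \Alg(W)$. Conversely, a factorisation is defined over an \'etale neighbourhood $Z'$ of the origin, so $\ch(X)$ is the class of a rational cycle of codimension $p$ on $Z'$.
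\end{remark}

\begin{definition}\label{defn:hodge}
For $\gamma \in H^{2p}(L,\Q)$ let $T(\gamma) \in H_n(B \setminus Z,\Q)$ be the Leray tube over the Poincar\'e dual of $\gamma$. We call $\gamma$ a \emph{Hodge class} if
\[
\int_{T(\gamma)} \frac{\omega}{W^p} = 0
\]
for every germ $\omega$ of a holomorphic $n$-form at the origin of $\C^n$.
\end{definition}

\begin{remark}
By the Wang sequence $T(\gamma)$ is swept out by an invariant vanishing cycle $\delta(t)$ as $t$ goes round a circle. The integral is then $\oint t^{-p} ( \int_{\delta(t)} \omega/dW )\, dt$. Since $\omega$ may be replaced by $W^j\omega$, the definition agrees with (\ref{eq:intro_periods}).
\end{remark}

On $Y$, and also on $N$, we use the complexes
\[
\cL^\bullet = \Omega^\bullet(\log E), \qquad \cK^\bullet = \Omega^\bullet(\log E)(-E), \qquad \widetilde{\Omega}^\bullet_E = \Omega^\bullet/\cK^\bullet.
\]
Superscripts $\ge p$ and $<p$ denote the brutal truncations. We need the following facts.

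\begin{itemize}
\item[(H1)] The complexes $\widetilde{\Omega}^\bullet_E$ and $\cL^\bullet/\cK^\bullet$ compute $H^*(E,\C)$ and $H^*(L,\C)$. Their brutal filtrations induce the Hodge filtrations, and the spectral sequences degenerate at $E_1$. The map $H^i(E) \to H^i(L)$ is a morphism of mixed Hodge structures, surjective for $i < d$ \cite{St83}.
\item[(H2)] $R^b\pi_* \cK^a = 0$ if $a + b > d$ \cite{St85}.
\item[(H3)] $R^b\pi_* \cK^a = 0$ if $b \ge 1$ and $a + b \le d-2$ \cite{St97}.
\end{itemize}
The last of these holds because $Z$ is an isolated complete intersection singularity.

\section{Outline}\label{section:outline}

Let $\alpha$ be a motivic cohomology class on $E$ which induces $\gamma$. We want to extend $\alpha$ to a cycle on $Y$, after replacing $Z$ by an \'etale neighbourhood of the origin. The obstruction $\partial\alpha$ lies in a summand of the homotopy $K$-group $KH_{-1}(Z)_\Q$. If it lay in $K_{-1}(Z)_\Q$ there would be nothing more to do, because Drinfeld proved that $K_{-1}$ of a henselian local ring vanishes. His theorem plays the role of the algebraisation step.

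The difference between $K$ and $KH$ is measured by differential forms over $\Q$. The part of the obstruction involving $\Omega^1_{\C/\Q}$ vanishes by (H3). The remaining part is the failure of $\gamma$ to lie in the Hodge filtration of the neighbourhood $N$, and in Section \ref{section:residues} we show that it is detected by periods. Section \ref{section:motivic} recalls what we need about motivic cohomology. Parts (i) and (ii) of the theorem are proved in Sections \ref{section:lifting} and \ref{section:sqh}.

For part (iii) we have to show that Hodge classes in $H^4(E)$ are motivic. In Section \ref{section:fano} we use the minimal model program to prove that, for a rational singularity, the reduced motive of $E$ is divisible by the Lefschetz motive. This lowers the weight from two to one, and in Section \ref{section:six} we conclude with the Lefschetz $(1,1)$ theorem. Section \ref{section:quartic} contains an example.

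\section{Residues and the Hodge filtration}\label{section:residues}

A closed $n$-form $\eta$ on $B \setminus Z$ has a residue $\Res \eta \in H^d(U,\C)$, and
\begin{equation}\label{eq:tube}
\int_{T(\gamma)} \eta = \pm 2\pi i \int_L \gamma \cup \Res \eta.
\end{equation}
The first lemma is a local version of Griffiths' description of the Hodge filtration by pole order.

\begin{lemma}\label{lemma:griffiths}
The image of $H^d(U,\Omega^{\ge p+2}) \to H^d(U,\C)$ consists of the classes $\Res(\omega/W^p)$ with $\omega \in \Omega^n(B)$.
\end{lemma}
\begin{proof}
Put $B^* = B \setminus \{0\}$, in which $U$ is a smooth divisor. The logarithmic de Rham complex with its brutal filtration is filtered quasi-isomorphic to the meromorphic one with its pole order filtration \cite[3.1.11]{Del}. Hence the residue identifies $\Omega_U^{\ge p+2}[-1]$ with the complex
\[
\Omega^{p+3}_{B^*}(U)/\Omega^{p+3}_{B^*} \lto \Omega^{p+4}_{B^*}(2U)/\Omega^{p+4}_{B^*} \lto \cdots \lto \Omega^{n}_{B^*}(pU)/\Omega^{n}_{B^*}
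\]
placed in degrees $p+3,\ldots,n$. Since $H^b(B^*,\cO) = 0$ for $0 < b < n-1$, the terms have no cohomology in degrees $0 < b < 2p$. Only $H^b$ with $b \le p-1$ can contribute to the hypercohomology in degree $n$. This hypercohomology is therefore a quotient of the space of sections of the last term, and those sections are the classes of the forms $\omega/W^p$.
\end{proof}

\begin{lemma}\label{lemma:necessary}
$\Alg(W) \subseteq \Hdg(W)$.
\end{lemma}
\begin{proof}
The class $\ch(X)$ is a Chern character of a holomorphic bundle, so it comes from $H^{2p}(U,\Omega^{\ge p})$. Its product with a class coming from $H^d(U,\Omega^{\ge p+2})$ vanishes because $\Omega_U^{\ge 2p+2} = 0$. Now apply (\ref{eq:tube}) and Lemma \ref{lemma:griffiths} on a ball on which $\omega$ converges.
\end{proof}

Recall that $H^*(U,\C) = H^*(N,\cL^\bullet)$.

\begin{lemma}\label{lemma:duality}
If $\gamma$ is a Hodge class then its image $\bar\gamma$ in $H^{2p}(N,\cL^{<p})$ is zero.
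\end{lemma}
\begin{proof}
The wedge product identifies $\cK^{d-a}$ with $(\cL^a)^\vee \otimes \Omega^d_N$. It induces a map of complexes $\cL^{<p} \otimes_\C \cK^{\ge p+2} \to \Omega_N^\bullet$, and hence a pairing
\begin{equation}\label{eq:pairing}
H^{2p}(N,\cL^{<p}) \times H^{d+1}_c(N,\cK^{\ge p+2}) \lto H^{2d}_c(N,\C) = \C.
\end{equation}
The manifold $N$ is strongly pseudoconvex with exceptional set $E$. So for a vector bundle $\mathcal{V}$ and $b \ge 1$ the group $H^b(N,\mathcal{V})$ is finite-dimensional and Serre dual to $H^{d-b}_c(N,\mathcal{V}^\vee \otimes \Omega^d_N)$, and the map $H^j_E(N,\mathcal{V}) \to H^j_c(N,\mathcal{V})$ is bijective for $j < d$ \cite{Kar}.

We apply both facts term by term. By the first, the cone of the duality map on $R\Gamma(N,\cL^{<p})$ has cohomology only in degrees $\le p-1$, so (\ref{eq:pairing}) is perfect. By the second, $H^{d+1}_E(N,\cK^{\ge p+2}) = H^{d+1}_c(N,\cK^{\ge p+2})$. Moreover $H^{d+1}(N,\cK^{\ge p+2}) = 0$ by (H2). Hence the connecting map
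\[
H^d(U,\Omega^{\ge p+2}) \lto H^{d+1}_c(N,\cK^{\ge p+2})
\]
is surjective. The complex $\cK^\bullet$ resolves the extension by zero of $\C_U$, so the pairing of $\bar\gamma$ with the image of a class $\eta$ is the topological one, $\pm\int_L \gamma \cup \eta$. This vanishes by (\ref{eq:tube}) and Lemma \ref{lemma:griffiths}.
\end{proof}

\begin{proposition}\label{prop:hodge}
Let $\gamma$ be a Hodge class.
\begin{itemize}
\item[(a)] There is a class $\gamma_E \in H^{2p}(E,\Q) \cap F^p$ which restricts to $\gamma$.
\item[(b)] Every such $\gamma_E$, regarded as an element of $H^{2p}(N,\C)$, comes from $H^{2p}(N,\Omega^{\ge p})$.
\end{itemize}
\end{proposition}
\begin{proof}
By (H1) there is a commutative diagram with exact rows
\[
\xymatrix{
H^{2p}(N,\cK^{<p}) \ar[r] \ar@{=}[d] & H^{2p}(N,\Omega^{<p}) \ar[r] \ar[d] & H^{2p}(E,\C)/F^p \ar[d] \\
H^{2p}(N,\cK^{<p}) \ar[r]^{\iota} & H^{2p}(N,\cL^{<p}) \ar[r] & H^{2p}(L,\C)/F^p.
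}
\]
The map $\iota$ is injective, since the preceding term $H^{2p-1}(L,\C)/F^p$ is zero.

By Lemma \ref{lemma:duality} we have $\gamma \in F^p H^{2p}(L)$. The kernel of the surjection $H^{2p}(E) \to H^{2p}(L)$ is the image of $H^{2p}_E(Y)$, which has weights $\ge 2p$, whereas $H^{2p}(E)$ has weights $\le 2p$. So this kernel is pure and embeds in the polarisable Hodge structure $\operatorname{Gr}^W_{2p}H^{2p}(E)$, of which it is a direct summand. The surjection therefore splits, and (a) follows.

For (b), the image of $\gamma_E$ in $H^{2p}(N,\Omega^{<p})$ comes from some $v \in H^{2p}(N,\cK^{<p})$, because $\gamma_E \in F^p$. Then $\iota(v) = \bar\gamma = 0$, so $v = 0$.
\end{proof}

\section{Motivic cohomology}\label{section:motivic}

Let $S$ be a separated scheme of finite type over $\C$. We write $H^i_M(S,\Q(p))$ for Voevodsky's motivic cohomology and $\Q(p)^{M}(S)$ for the complex computing it. It is homotopy invariant and satisfies cdh descent.

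The comparison of $K$-theory with homotopy $K$-theory that we need is due to Corti\~nas, Haesemeyer, Schlichting and Weibel \cite{CHSW,CHW}. We use it one weight at a time, in the form given by Elmanto and Morrow \cite[Theorem 1.1 and \S 1.2]{EM}. Let $\hLO_{S/\Q}$ denote the Hodge-completed derived de Rham complex.

\begin{itemize}
\item[(M1)] There is a natural homotopy cartesian square
\[
\xymatrix{
\Q(p)^{\mot}(S) \ar[r] \ar[d] & R\Gamma(S,\hLO^{\ge p}_{S/\Q}) \ar[d] \\
\Q(p)^{M}(S) \ar[r]^-{\mathrm{cl}} & R\Gamma_{\cdh}(S,\Omega^{\ge p}_{/\Q})
}
\]
in which $\mathrm{cl}$ induces the de Rham cycle class on smooth varieties. The cohomology $H^i_{\mot}(S,\Q(p))$ of the top left corner is naturally the weight $p$ summand of $K_{2p-i}(S)_\Q$.
\item[(M2)] The map $R\Gamma(S,\hLO_{S/\Q}) \to R\Gamma_{\cdh}(S,\Omega^\bullet_{/\Q})$ is a quasi-isomorphism. In particular its source is insensitive to nilpotents.
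\item[(M3)] The cdh cohomology of $\Omega^a_{/\C}$ is the cohomology of the $a$-th Du Bois complex \cite{HJ}. This complex is $\Omega^a$ on a smooth variety and $\Omega^a$ modulo torsion on a normal crossing variety.
\end{itemize}

We will use two elementary observations. First, if $S$ is affine then $R\Gamma(S,L\Omega^{<p}_{S/\Q})$ lives in degrees $<p$, and hence
\begin{equation}\label{eq:affine}
H^{2p+1}(S,\hLO^{\ge p}_{S/\Q}) \cong H^{2p+1}(S,\hLO_{S/\Q}).
\end{equation}
Second, filtering by the number of factors from $\Omega^1_{\C/\Q}$ shows that the complex of cdh sheaves $\Omega^{<p}_{/\Q}$ has a finite filtration with graded pieces
\begin{equation}\label{eq:absolute}
\Omega^j_{\C/\Q} \otimes_\C \Omega^a_{/\C}[-a-j], \qquad a + j < p.
\end{equation}
The pieces with $j \ge 1$ make up the kernel of $\Omega^{<p}_{/\Q} \to \Omega^{<p}_{/\C}$.

\begin{lemma}\label{lemma:betti}
For $\alpha \in H^{2p}_M(E,\Q(p))$, the image of $\mathrm{cl}(\alpha)$ in $H^{2p}(E,\C)$ is the Betti class of $\alpha$, up to a nonzero normalising constant.
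\end{lemma}
\begin{proof}
By Jouanolou's device there is an affine space bundle $E' \to E$ with $E'$ affine. Both classes can be compared after pulling back to $E'$, which is again a normal crossing variety. By (M3) and (\ref{eq:absolute}) the complex $R\Gamma_{\cdh}(E',\Omega^{<p}_{/\Q})$ lives in degrees $<p$, as does $R\Gamma(E',L\Omega^{<p}_{E'/\Q})$. By (M1) and (M2) the cone of $\Q(p)^{\mot}(E') \to \Q(p)^M(E')$ therefore lives in degrees $\le p$, and so $\alpha|_{E'}$ comes from $K_0(E')_\Q$.

Vector bundles on an affine scheme are pulled back from Grassmannians. Hence $\alpha|_{E'}$ is the pullback of a cycle class on a product of Grassmannians, and there the statement is clear.
\end{proof}

\section{From the exceptional divisor to factorisations}\label{section:lifting}

Descent for the resolution $\pi$ gives an exact sequence
\begin{equation}\label{eq:MV}
\CH^p(Y)_\Q \lto H^{2p}_M(E,\Q(p)) \stackrel{\partial}{\lto} H^{2p+1}_M(Z,\Q(p)).
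\end{equation}
Together with (M3) it also gives
\[
R\Gamma_{\cdh}(Z,\Omega^{\ge p}_{/\C}) = R\Gamma(Y,\cK^{\ge p}), \qquad R\Gamma_{\cdh}(Z,\Omega^{<p}_{/\C}) = \C \oplus R\Gamma(Y,\cK^{<p}).
\]
Replacing $A$ by a multiple, we may assume that $H^b(Y,\cK^a(-A)) = 0$ for all $a$ and all $b \ge 1$. The sheaves $\cK^a(-A)$ form a subcomplex of $\cK^\bullet$, and we put $\cQ^\bullet = \cK^\bullet/\cK^\bullet(-A)$. Consider the maps
\[
H^{2p}_{\cdh}(Z,\Omega^{<p}_{/\Q}) \stackrel{\delta}{\lto} H^{2p+1}_{\cdh}(Z,\Omega^{\ge p}_{/\Q}) \stackrel{\rho}{\lto} H^{2p+1}(Y,\cQ^{\ge p}).
\]
Here $\delta$ is the connecting map, and $\rho$ passes to forms over $\C$ and then to the quotient $\cQ$.

\begin{lemma}\label{lemma:injective}
The composite $\rho \circ \delta$ is injective.
\end{lemma}
\begin{proof}
It factors as
\[
H^{2p}_{\cdh}(Z,\Omega^{<p}_{/\Q}) \lto H^{2p}(Y,\cK^{<p}) \lto H^{2p}(Y,\cQ^{<p}) \lto H^{2p+1}(Y,\cQ^{\ge p}),
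\]
and we check that each arrow is injective.

By (\ref{eq:absolute}), the kernel of the first arrow is built from subquotients of the groups $\Omega^j_{\C/\Q} \otimes H^b(Y,\cK^a)$ with $j \ge 1$, $a + j < p$ and $a+b+j = 2p$. Here $b > p$ and $a + b \le d-2$, so these groups vanish by (H3). The second arrow is injective by the choice of $A$.

The third arrow is injective because $\cQ^\bullet$ is exact. Indeed, it is filtered by complexes $\cL^\bullet(-D) \otimes \cO_{E_i}$, where $D \ge E$ is supported on $E$ and $E_i$ is a component. Choose local coordinates adapted to $E$, with $E_i = \{z = 0\}$. The Lie derivative along $z\,\partial/\partial z$ acts on such a complex as multiplication by the multiplicity of $E_i$ in $D$, which is positive. It is null-homotopic by Cartan's formula.
\end{proof}

\begin{lemma}\label{lemma:kills}
The map $\rho$ vanishes on the image of $H^{2p+1}(Z,\hLO^{\ge p}_{Z/\Q})$.
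\end{lemma}
\begin{proof}
The map in question is induced by the composite
\[
R\Gamma(Z,\hLO^{\ge p}_{Z/\Q}) \lto \Gamma(Z,\Omega^{\ge p}_{Z/\C}) \stackrel{\pi^*}{\lto} R\Gamma(Y,\cQ^{\ge p}),
\]
whose middle term is the complex of K\"ahler forms. Let $\mf{m}$ be the ideal of the origin and $Z_r = \Spec(\cO_Z/\mf{m}^r)$. For large $r$ the map $\pi^*$ kills the dg ideal generated by $\mf{m}^r$, so it factors through $\Gamma(Z_r,\Omega^{\ge p}_{Z_r/\C})$. It therefore suffices to show that
\[
H^{2p+1}(Z_r,\hLO^{\ge p}_{Z_r/\Q}) \lto H^{2p+1}(Z_r,\Omega^{\ge p}_{Z_r/\C})
\]
is zero. By (\ref{eq:affine}) and (M2) every element of the source is pulled back from $\Spec \C$, and $\Omega^{\ge p}_{\C/\C} = 0$.
\end{proof}

\begin{proposition}\label{prop:Kminusone}
Let $\alpha \in H^{2p}_M(E,\Q(p))$ have image $\gamma \in H^{2p}(L,\Q)$. If $\gamma$ is a Hodge class then $\partial\alpha$ lifts to $H^{2p+1}_{\mot}(Z,\Q(p))$.
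\end{proposition}
\begin{proof}
Put $c = \mathrm{cl}(\partial\alpha)$. By (M1) we must show that $c$ comes from $H^{2p+1}(Z,\hLO^{\ge p}_{Z/\Q})$. By (\ref{eq:affine}) and (M2) that group maps onto $H^{2p+1}_{\cdh}(Z,\Omega^\bullet_{/\Q})$, so we can write
\[
c = u + \delta(v)
\]
with $u$ in its image. If $\rho(c) = 0$ then Lemmas \ref{lemma:kills} and \ref{lemma:injective} give $v = 0$, and we are done.

Let $a \in H^{2p}(E,\widetilde{\Omega}^{\ge p}_E)$ be the image of $\mathrm{cl}(\alpha)$. The image of $c$ in $H^{2p+1}(Y,\cK^{\ge p})$ is the boundary of $a$ for the exact sequence
\[
0 \lto \cK^{\ge p} \lto \Omega^{\ge p}_Y \lto \widetilde{\Omega}^{\ge p}_E \lto 0.
\]
By (H1) the group $H^{2p}(E,\widetilde{\Omega}^{\ge p}_E)$ is $F^pH^{2p}(E,\C)$, and by Lemma \ref{lemma:betti} the element $a$ is a nonzero multiple of the Betti class $\gamma_E$ of $\alpha$. Proposition \ref{prop:hodge}(b) now shows that $a$ extends to $H^{2p}(N,\Omega^{\ge p})$. So the boundary of $a$ vanishes in $H^{2p+1}(N,\cK^{\ge p})$, and therefore in $H^{2p+1}(N,\cQ^{\ge p})$. The terms of $\cQ^\bullet$ are coherent with proper support, so this last group is $H^{2p+1}(Y,\cQ^{\ge p})$ by GAGA. Hence $\rho(c) = 0$.
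\end{proof}

\begin{theorem}\label{theorem:lifting}
A class $\gamma \in H^{2p}(L,\Q)$ belongs to $\Alg(W)$ if and only if it is a Hodge class and lies in the image of $H^{2p}_M(E,\Q(p))$.
\end{theorem}
\begin{proof}
Suppose that $\gamma \in \Alg(W)$. It is a Hodge class by Lemma \ref{lemma:necessary}. By Remark \ref{remark:cycles} it is the class of a cycle on an \'etale neighbourhood $Z'$ of the origin. The strict transform of this cycle is a cycle on the smooth variety $Y \times_Z Z'$, and it restricts to the required class on $E$.

Conversely, let $\gamma$ be a Hodge class which is the image of $\alpha$. By Proposition \ref{prop:Kminusone} the class $\partial\alpha$ comes from $K_{-1}(Z)_\Q$. The group $K_{-1}$ of a henselian local ring is zero \cite[Theorem 3.7]{Dri}, and $K$-theory commutes with filtered colimits. So $\partial\alpha$ vanishes on some affine \'etale neighbourhood $Z'$, which we may take to have a single point over the origin. The exceptional divisor of $Y \times_Z Z'$ is still $E$, and by (\ref{eq:MV}) for $Z'$ the class $\alpha$ extends to a rational cycle on $Y \times_Z Z'$. Its class on $U$ is $\gamma$, so $\gamma \in \Alg(W)$ by Remark \ref{remark:cycles}.
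\end{proof}

\section{Semi-quasi-homogeneous potentials}\label{section:sqh}

Give the variables positive integer weights $w_i$. Suppose that $W = W_0 + W_1$, where $W_0$ is quasi-homogeneous with an isolated critical point and every monomial of $W_1$ has larger weighted degree than $W_0$.

Let $Y_0 \to Z$ be the weighted blow-up of the origin. Its exceptional divisor is the hypersurface $E_0 = \{W_0 = 0\}$ in $\mathbb{P}(w_1,\ldots,w_n)$, of dimension $2p$. The pair $(Y_0,E_0)$ is locally the quotient of a smooth pair by a finite cyclic group, so there is a Gysin sequence in rational cohomology
\[
H^{2p-2}(E_0) \lto H^{2p}(E_0) \lto H^{2p}(L) \lto H^{2p-1}(E_0) = 0.
\]
It identifies $H^{2p}(L,\Q)$ with $H^{2p}_{\mathrm{prim}}(E_0,\Q)$, which depends only on $W_0$. We choose the good resolution $Y$ to dominate $Y_0$. Then $H^{2p}(E_0) \to H^{2p}(L)$ factors through $H^{2p}(E)$, so the identification respects Hodge structures.

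\begin{theorem}\label{theorem:sqh}
$\Alg(W) = \Alg(W_0) \cap \Hdg(W)$.
\end{theorem}
\begin{proof}
The strict transform in $Y_0$ of a cycle of codimension $p$ meets $E_0$ properly. So by Remark \ref{remark:cycles} every class in $\Alg(W)$ is algebraic on $E_0$. Taking cones shows that $\Alg(W_0)$ is the whole space of algebraic primitive classes on $E_0$. With Lemma \ref{lemma:necessary} this gives one inclusion.

For the other, it suffices by Theorem \ref{theorem:lifting} to show that an algebraic class $\gamma_0$ on $E_0$ comes from $H^{2p}_M(E_0,\Q(p))$, for we can then pull back to $E$. The variety $E_0$ is the coarse space of a smooth Deligne--Mumford quotient stack, so there is a finite surjection $\tau: S \to E_0$ with $S$ smooth and projective \cite{KV}. The class $\tau^*\gamma_0$ is supported in codimension $p$, so it is the class of a rational cycle $\beta$ on $S$.

Since $E_0$ is normal, the transfer along $\tau$ divided by the degree is a section $s$ of the map $M(S) \to M(E_0)$ of rational motives \cite{Voe,CD}. The Betti class of $s^*\beta$ is $s^*\tau^*\gamma_0 = \gamma_0$.
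\end{proof}

\begin{corollary}\label{cor:sqh}
If the Hodge conjecture holds for $E_0$ then $\Alg(W) = \Hdg(W)$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:hodge}(a) a class in $\Hdg(W)$ lies in $F^pH^{2p}(L)$. It is therefore a Hodge class on $E_0$, and so belongs to $\Alg(W_0)$.
\end{proof}

\begin{remark}
If $W_0 = x_1^{a_1} + \cdots + x_n^{a_n}$ then $E_0$ is a finite quotient of a Fermat hypersurface. By \cite{SK} the Hodge conjecture for $E_0$ then follows from the Hodge conjecture for abelian varieties with complex multiplication, a proof of which appears in the recent preprint \cite{OAI}. Granting that result, Corollary \ref{cor:sqh} applies to every potential with Brieskorn--Pham principal part. Nothing else in this paper depends on \cite{OAI}.
\end{remark}

\section{Contractions of Fano type}\label{section:fano}

In this section varieties are quasi-projective over an algebraically closed field of characteristic zero, which is allowed to vary. Let $\DM(T)$ be the category of constructible motives with rational coefficients over $T$, with its six operations \cite{CD}. Let $\cT(T)$ be the thick subcategory generated by the objects $h_!\Q(-1)$, where $h: S \to T$ is separated and of finite type. These subcategories are stable under $f^*$ and $f_!$.

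\begin{definition}
A proper morphism $g: S \to T$ is \emph{$\LL$-acyclic} if the cone of $\Q_T \to g_*\Q_S$ lies in $\cT(T)$. A proper scheme over the ground field is $\LL$-acyclic if its structure morphism is.
\end{definition}

\begin{lemma}\label{lemma:formal}
The following hold.
\begin{itemize}
\item[(a)] $\LL$-acyclic morphisms are stable under base change, and a proper morphism is $\LL$-acyclic if all its geometric fibres are.
\item[(b)] If $g: S' \to S$ is $\LL$-acyclic and $h: S \to T$ is proper, then $h$ is $\LL$-acyclic if and only if $h \circ g$ is.
\item[(c)] A smooth projective rationally connected variety is $\LL$-acyclic.
\end{itemize}
\end{lemma}
\begin{proof}
The first claim in (a) is proper base change. For the second, let $P$ be the cone and suppose that it lies in $\cT$ at every geometric point. At a geometric generic point it is built from finitely many generators by finitely many cones and retracts. By continuity of $\DM$ these data descend to a finite \'etale cover $f: T'' \to T'$ of a nonempty open subset of $T_{\mathrm{red}}$. Now $P|_{T'}$ is a retract of $f_!f^*(P|_{T'})$, so it lies in $\cT(T')$. We conclude by the localisation triangle and noetherian induction.

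Part (b) follows from the octahedral axiom and stability under $h_* = h_!$. For (c), the decomposition of the diagonal \cite{BS} exhibits the reduced motive as a summand of $h_*\Q(-1)[-2]$, where $h$ is the structure map of a resolution of a divisor.
\end{proof}

A \emph{contraction of Fano type} is a projective morphism $g: S \to T$ of normal varieties with $g_*\cO_S = \cO_T$, for which there is a klt pair $(S,\Delta)$ with $-(K_S + \Delta)$ ample over $T$. It is equivalent to ask for a klt pair with $K_S + \Delta \sim_{\Q,T} 0$ and $\Delta$ big over $T$.

The induction in the next proof follows a pattern that has been used for dual complexes \cite{dFKX}, Witt vector cohomology \cite{GNT} and Kato homology \cite{Tian}.

\begin{theorem}\label{theorem:fano}
The following morphisms are $\LL$-acyclic:
\begin{itemize}
\item[(1)] every projective log resolution of a $\Q$-factorial klt variety;
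\item[(2)] every contraction of Fano type.
\end{itemize}
\end{theorem}
\begin{proof}
We use induction on the dimension $m$ of the source, the case $m = 0$ being trivial.

\emph{Step 1: statement} (1). Let $g: S \to T$ be the resolution and $F = \sum F_j$ its reduced exceptional divisor. Then $K_S + F \sim_{\Q,T} \sum a_jF_j$ with all $a_j > 0$. By \cite{BCHM} and \cite[Theorem 3.4]{Bir}, a $(K_S+F)$-minimal model program over $T$ with scaling of an ample divisor terminates after contracting all the $F_j$. Since $T$ is $\Q$-factorial, it ends with $T$ itself.

Write a step of the program as $\varphi: S_i \to V \leftarrow S_{i+1} : \varphi^+$, where $\varphi^+$ is an isomorphism if the step is divisorial. We keep the letter $F$ for the boundaries of these $\Q$-factorial dlt pairs. By Lemma \ref{lemma:formal}(a,b) it is enough to show that the geometric fibres of $\varphi$ and $\varphi^+$ are $\LL$-acyclic.

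Some component $G$ of $F$ is negative on the contracted ray, so $G$ contains every fibre of $\varphi$ of positive dimension. For small rational $\varepsilon > 0$ the pair $(S_i, G + (1-\varepsilon)(F-G))$ is plt, and its log canonical class is anti-ample over $V$. By adjunction, the Stein factorisation of $G \to V$ is a contraction of Fano type of dimension $m-1$. The fibres of $\varphi$ are connected, so those of positive dimension are, up to nilpotents, fibres of this contraction. They are $\LL$-acyclic by induction.

Now suppose that the step is a flip. Since $T$ is $\Q$-factorial, $S_{i+1}$ carries an effective exceptional divisor which is anti-ample over $T$. Hence some component $G^+$ of $F$ is negative on the flipped ray, and it contains every fibre of $\varphi^+$ of positive dimension. Let $G^-$ be its strict transform on $S_i$. Adding a general $\varphi$-ample $\Q$-divisor to $G^- + (1-\varepsilon)(F - G^-)$ we obtain a plt pair $(S_i,\Gamma)$ with $K_{S_i} + \Gamma \sim_{\Q,V} 0$.

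The flip is crepant for this pair, so the transformed pair on $S_{i+1}$ is plt. By adjunction $G^+$ is normal and carries a klt pair whose log canonical class is trivial over $V$. As $\varphi^+$ is small, $G^+$ maps birationally onto its image, and so the Stein factorisation of $G^+ \to V$ is again a contraction of Fano type. We conclude as before.

\emph{Step 2: statement} (2) \emph{when $S$ is $\Q$-factorial.} We may assume that $T$ is affine, and we check the geometric fibre over each $t \in T$.

If $t$ is not closed, choose a function $T \to \mathbb{A}^1$ which is nonconstant on the closure of $t$, and pass to the geometric generic point of $\mathbb{A}^1$. The fibre over $t$ becomes a geometric fibre of a contraction of Fano type of dimension $m-1$, so induction applies.

If $T$ is a point then $S$ is rationally connected \cite{Zha,HM}. So is a log resolution of $S$, and we apply Step 1 and Lemma \ref{lemma:formal}(b,c).

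Finally, let $t$ be closed and $\dim T > 0$. By Lemma \ref{lemma:plt} there is a $\Q$-factorial klt variety $S'$, projective over $T$ and birational to $S$ over $T$, whose reduced fibre over $t$ is a variety of Fano type of dimension $m-1$. That fibre is $\LL$-acyclic by induction. Take a common log resolution of $S$ and $S'$. By Step 1 and Lemma \ref{lemma:formal}(a,b), the three fibres over $t$ are all $\LL$-acyclic as soon as one of them is.

\emph{Step 3: statement} (2) \emph{in general.} Let $\widetilde{S} \to S$ be a small $\Q$-factorialisation \cite{BCHM}. Both $\widetilde{S} \to S$ and $\widetilde{S} \to T$ are contractions of Fano type, so they are $\LL$-acyclic by Step 2. Now use Lemma \ref{lemma:formal}(b).
\end{proof}

\section{Rational singularities in six variables}\label{section:six}

Let $\mathcal{D}$ be the bounded derived category of graded-polarisable rational mixed Hodge structures, and let $R_H: \DM(\Spec \C) \to \mathcal{D}$ be the Hodge realisation \cite{Tub}. The next lemma is a motivic form of the Lefschetz $(1,1)$ theorem; compare \cite{Ara,BVK}.

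\begin{lemma}\label{lemma:lefschetz}
For $P \in \cT(\Spec \C)$ and every $i$, the realisation map
\[
\Hom_{\DM}(\Q,P(2)[i]) \lto \Hom_{\mathcal{D}}(\Q,R_H(P)(2)[i])
\]
is bijective.
\end{lemma}
\begin{proof}
The objects $P$ for which this holds for all $i$ form a thick subcategory. By resolution of singularities and localisation we may therefore take $P = h_*\Q(-1)$, where $h$ is the structure map of a connected smooth projective variety $S$.

The source is then $H^i_M(S,\Q(1))$. It is $\C^* \otimes \Q$ for $i = 1$, it is $\Pic(S) \otimes \Q$ for $i = 2$, and otherwise it is zero. The target is an extension of $\Hom(\Q,H^i(S)(1))$ by $\Ext^1(\Q,H^{i-1}(S)(1))$. The $\Hom$ group vanishes unless $i = 2$. The $\Ext$ group vanishes for $i \ge 3$, because in the graded-polarisable category $\Q$ has no nontrivial extensions by pure structures of weight $\ge 0$.

For $i = 1$ and $i = 2$, naturality with respect to maps to $\mathbb{G}_m$ and to projective spaces shows that the realisation map is a nonzero multiple of the logarithm and of the first Chern class respectively. These are bijective by the exponential sequence.
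\end{proof}

\begin{theorem}\label{theorem:six}
If $n = 6$ and $\{W = 0\}$ has a rational singularity at the origin, then $\Alg(W) = \Hdg(W)$.
\end{theorem}
\begin{proof}
The variety $Z$ is Gorenstein with rational singularities, so it is canonical. It is locally factorial by Grothendieck's theorem on complete intersections which are regular in codimension three. By Theorem \ref{theorem:fano} and Lemma \ref{lemma:formal}(a) the divisor $E$ is $\LL$-acyclic. Choosing a point of $E$, we can write its cohomological motive as $\Q \oplus P$ with $P \in \cT(\Spec \C)$.

Let $\gamma \in H^4(L,\Q)$ be a Hodge class. By Proposition \ref{prop:hodge}(a) it lifts to a class $\gamma_E$ defining a morphism of mixed Hodge structures $\Q \to H^4(E)(2) = H^4(R_H P)(2)$. Since $\Ext^2$ vanishes for mixed Hodge structures, this lifts to a morphism $\Q \to R_H(P)(2)[4]$ in $\mathcal{D}$. By Lemma \ref{lemma:lefschetz} the class $\gamma_E$ comes from $H^4_M(E,\Q(2))$. Now apply Theorem \ref{theorem:lifting}.
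\end{proof}

\begin{remark}
For $n = 4$ we can apply Lemma \ref{lemma:lefschetz} to the motive of $E$ twisted by $\Q(-1)$. This recovers $\Alg(W) = \Hdg(W)$ with no hypothesis on the singularity.
\end{remark}

\begin{corollary}\label{cor:defects}
Let $W(\mathbf{x})$ and $V(\mathbf{y})$ have isolated critical points, in six variables altogether, and suppose that $\lct(W) + \lct(V) > 1$. Then every Hodge class of $V - W$ has a positive multiple which is the Chern character of a kernel in $\hmf(V-W)$.
\end{corollary}
\begin{proof}
The minimal exponent is at least the log canonical threshold, and it is additive for sums in separate variables \cite{SS}. So $V - W$ has minimal exponent greater than one, and its singularity is rational \cite{Sai}.
\end{proof}

\section{The Fermat quartic}\label{section:quartic}

Let $W_0 = x_1^4 + \cdots + x_6^4$ and $W = W_0 + g$, where $g$ is a form of degree six. The space $H^{2,2}_{\mathrm{prim}}(E_0)$ has dimension $141$. It is a sum of eigenspaces for the diagonal action of $\mu_4^6$, which are defined over $\Q(i)$, and it is stable under complex conjugation. It is therefore spanned by its subspace $H$ of rational classes, and $\Hdg(W) \subseteq H$ by Proposition \ref{prop:hodge}(a).

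Represent $T(\gamma)$ by a cycle in the complement of $\{W_0 = 0\}$, and rescale it until $|g| < |W_0|$ on it. For a homogeneous polynomial $h$ we then have
\[
\int_{T(\gamma)} \frac{h \, d\mathbf{x}}{W^2} = \sum_{j \ge 0} (-1)^j (j+1) \int_{T(\gamma)} \frac{h g^j \, d\mathbf{x}}{W_0^{j+2}}.
\]
The $j$-th integrand has weight $\deg h + 2j - 2$ for the scaling action, and its integral vanishes unless this weight is zero. The term with $j = 0$ and $\deg h = 2$ vanishes for $\gamma \in H$. Only the term with $j = 1$ and $h$ constant remains, so by Theorem \ref{theorem:six}
\[
\Alg(W) = \Big\{ \gamma \in H : \int_{T(\gamma)} \frac{g \, d\mathbf{x}}{W_0^3} = 0 \Big\}.
\]
By \cite{Gri}, as $g$ varies this integral runs through all $\Q$-linear maps $H \to \C$. Every subspace of $H$ is the kernel of such a map, which proves the following.

\begin{proposition}
Every $\Q$-subspace of the $141$-dimensional space $H$ is equal to $\Alg(W_0 + g)$ for some sextic form $g$.
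\end{proposition}

These singularities all have the same exceptional divisor and the same mixed Hodge structure on the link. In particular we can arrange for $\Alg(W)$ to be a line containing the class of none of the planes on the Fermat quartic. Then none of the Koszul factorisations of $W_0$ attached to these planes deforms to $W$, but $W$ still has a factorisation with nonzero Chern character.

\appendix

\section{A model with irreducible fibre}

The following is a relative form of the construction of Koll\'ar components \cite{HX,Xu}. We include the proof for convenience. All divisors have rational coefficients.

\begin{lemma}\label{lemma:plt}
Let $S \to T$ be a contraction of Fano type, with $S$ $\Q$-factorial and $T$ affine of positive dimension, and let $t \in T$ be a closed point. There is a $\Q$-factorial klt variety $S'$, projective over $T$ and birational to $S$ over $T$, whose reduced fibre over $t$ is a prime divisor of Fano type.
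\end{lemma}
\begin{proof}
Choose a klt pair $(S,\Delta)$ with $-(K_S+\Delta)$ ample. Let $H$ be the pullback of a sum of many general principal divisors through $t$, multiplied by its log canonical threshold. After perturbing $\Delta$ by a small ample divisor (tie-breaking), we may assume that $(S,\Delta + H)$ is log canonical with exactly one log canonical place $G$, and that $G$ lies over $t$. Add to $\Delta$ a general effective divisor $P \sim_\Q -(K_S + \Delta)$. These properties persist, and now $K_S + \Delta \sim_\Q 0$ and $H \sim_\Q 0$.

By \cite[Corollary 1.4.3]{BCHM} there is a $\Q$-factorial model $S_1 \to S$ on which $G$ appears and which has no other exceptional divisor. The pullback of $K_S + \Delta + H$ is $K_{S_1} + G + \Gamma$, where $(S_1,G+\Gamma)$ is plt. The pullback of $H$ is $bG + H_1$, where $b > 0$ and $H_1$ is effective and does not contain $G$.

The pullback $P_1$ of $P$ is its strict transform. For small $\eta > 0$ the divisor
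\[
A = P_1 + \eta H_1 \sim_\Q P_1 - \eta b G
\]
is ample, and $\Gamma = A + \Gamma_1$ with $\Gamma_1 \ge 0$. In particular $S_1 \to T$ is of Fano type.

Run a $(-G)$-minimal model program over $T$ \cite[Corollary 1.3.2]{BCHM}. Since $-bG \sim_\Q H_1$, it only modifies loci inside the support of $H_1$. It therefore ends with a birational model $S'$ on which the transform $G'$ of $G$ is a divisor and $-G'$ is nef over $T$. The fibre over $t$ is connected and contains $G'$. It is equal to $G'$ as a set, for otherwise it would contain a curve on which $G'$ is positive.

Let $A'$ be an effective ample divisor on $S'$ not containing $G'$, and let $A_1'$ be its strict transform on $S_1$. For small $\varepsilon > 0$ write $A \sim_\Q \varepsilon A_1' + A''$ with $A''$ general and ample. Then the pair
\[
(S_1,\; G + \Gamma_1 + \varepsilon A_1' + A'')
\]
is plt with $\Q$-trivial log canonical class, and hence so is its pushforward to $S'$. Removing $\varepsilon A'$ from the boundary leaves a plt pair on $S'$ with reduced part $G'$ and anti-ample log canonical class. By adjunction $G'$ is of Fano type.
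\end{proof}

\begin{thebibliography}{CHSW}

\bibitem[Ara]{Ara} D.~Arapura, \emph{A Lefschetz $(1,1)$ theorem for singular varieties}, arXiv:1605.00587.

\bibitem[BVK]{BVK} L.~Barbieri-Viale and B.~Kahn, \emph{On the derived category of $1$-motives}, Ast\'erisque \textbf{381} (2016).

\bibitem[Bir]{Bir} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BEK]{BEK} S.~Bloch, H.~Esnault and M.~Kerz, \emph{Deformation of algebraic cycle classes in characteristic zero}, Algebr. Geom. \textbf{1} (2014).

\bibitem[BS]{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983).

\bibitem[Br]{Br} M.~K.~Brown, \emph{Kn\"orrer periodicity and Bott periodicity}, Doc. Math. \textbf{21} (2016).

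\bibitem[BW]{BW} M.~K.~Brown and M.~E.~Walker, \emph{The Hodge structure on the singularity category of a complex hypersurface}, arXiv:2407.09988.

\bibitem[BvS]{BvS} R.-O.~Buchweitz and D.~van Straten, \emph{An index theorem for modules on a hypersurface singularity}, Mosc. Math. J. \textbf{12} (2012).

\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CM]{CM} A.~Conte and J.~P.~Murre, \emph{The Hodge conjecture for fourfolds admitting a covering by rational curves}, Math. Ann. \textbf{238} (1978).

\bibitem[CHSW]{CHSW} G.~Corti\~nas, C.~Haesemeyer, M.~Schlichting and C.~Weibel, \emph{Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math. \textbf{167} (2008).

\bibitem[CHW]{CHW} G.~Corti\~nas, C.~Haesemeyer and C.~Weibel, \emph{$K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. \textbf{21} (2008).

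\bibitem[dFKX]{dFKX} T.~de Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017).

\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[Dri]{Dri} V.~Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in The unity of mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006.

\bibitem[DM]{DM} T.~Dyckerhoff and D.~Murfet, \emph{Pushing forward matrix factorizations}, Duke Math. J. \textbf{162} (2013).

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

\bibitem[Elk]{Elk} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{6} (1973).

\bibitem[EM]{EM} E.~Elmanto and M.~Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

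\bibitem[FK]{FK} D.~Favero and T.~L.~Kelly, \emph{The Chern character of a coherent sheaf on a smooth projective hypersurface}, arXiv:2609.12759.

\bibitem[GNT]{GNT} Y.~Gongyo, Y.~Nakamura and H.~Tanaka, \emph{Rational points on log Fano threefolds over a finite field}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[Gri]{Gri} P.~Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969).

\bibitem[HM]{HM} C.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007).

\bibitem[HX]{HX} A.~Hogadi and C.~Xu, \emph{Degenerations of rationally connected varieties}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem[HJ]{HJ} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014).

\bibitem[Jan]{Jan} U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. \textbf{1400}, Springer, 1990.

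\bibitem[Kar]{Kar} U.~Karras, \emph{Local cohomology along exceptional sets}, Math. Ann. \textbf{275} (1986).

\bibitem[KKP]{KKP} L.~Katzarkov, M.~Kontsevich and T.~Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. \textbf{78} (2008).

\bibitem[KV]{KV} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004).

\bibitem[Mil]{Mil} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Princeton Univ. Press, 1968.

\bibitem[Mor]{Mor} M.~Morrow, \emph{A case of the deformational Hodge conjecture via a pro Hochschild--Kostant--Rosenberg theorem}, arXiv:1310.1900.

\bibitem[OAI]{OAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, September 2026, github.com/openai/math.

\bibitem[PV]{PV} A.~Polishchuk and A.~Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. \textbf{161} (2012).

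\bibitem[Sai]{Sai} M.~Saito, \emph{On $b$-function, spectrum and rational singularity}, Math. Ann. \textbf{295} (1993).

\bibitem[SS]{SS} J.~Scherk and J.~Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. \textbf{271} (1985).

\bibitem[SK]{SK} T.~Shioda and T.~Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. \textbf{31} (1979).

\bibitem[Sho]{Sho} M.~Shoemaker, \emph{A topological Chern character for matrix factorizations}, arXiv:2607.21788.

\bibitem[St83]{St83} J.~Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983).

\bibitem[St85]{St85} J.~Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985).

\bibitem[St97]{St97} J.~Steenbrink, \emph{Du Bois invariants of isolated complete intersection singularities}, Ann. Inst. Fourier \textbf{47} (1997).

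\bibitem[Tian]{Tian} Z.~Tian, \emph{Zero cycles on rationally connected varieties over Laurent fields}, arXiv:2010.04996.

\bibitem[Tub]{Tub} S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

\bibitem[Voe]{Voe} V.~Voevodsky, \emph{Homology of schemes}, Selecta Math. \textbf{2} (1996).

\bibitem[Xu]{Xu} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014).

\bibitem[Zha]{Zha} Q.~Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006).

\end{thebibliography}

\end{document}
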